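\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title{Cohomology of coclass families of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

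\begin{abstract}
Carlson conjectured, and Symonds proved, that the finite $p$-groups of a given coclass have finitely many mod $p$ cohomology rings. We prove the finer conjecture of Eick and Green: the groups in a coclass family all have the same cohomology ring. The method also shows that the mod $p$ cohomology ring of $\GL_m(\Z/p^n)$ is eventually independent of $n$, and that the $p$-groups of rank $r$ have at most $p^{r^{4+o(1)}}$ cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Carlson}, Carlson conjectured that only finitely many mod $p$ cohomology rings occur among the finite $p$-groups of a given coclass, and he established this for $p=2$. D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{DGG} settled the case of non-twisted groups for every prime. Symonds \cite{Symonds} then proved the whole conjecture, and indeed its analogue for $p$-groups of bounded rank. These theorems do not say which groups have the same ring. Eick and Green \cite[Conjecture 3]{EG1} predicted that the ring is eventually constant along each of the \emph{coclass families} of Eick and Leedham-Green \cite{ELG}. We recall the definition of these families in Section \ref{section:EG}. For $p=2$, finitely many of them contain all but finitely many groups of a given coclass. Our main result confirms the prediction, with no group of the family left out.

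\begin{Thm}\label{thm:EG}
Let $p$ be any prime and let $(G_x)_{x\geq 0}$ be a coclass family of finite $p$-groups, indexed as in \cite{EG1}. Then $H^*(G_x;\F_p)\cong H^*(G_y;\F_p)$ for all $x,y\geq 0$.
\end{Thm}

All the isomorphisms between cohomology rings that we construct are graded and commute with the Steenrod operations. We now describe the steps that lead to Theorem \ref{thm:EG}, and their other consequences.

In general no homomorphism between two groups of a family induces the isomorphism, so we replace groups by crossed modules. A crossed module $\partial\colon M\to G$ has a classifying space $X(M)$ with $\pi_1=G/\partial M$ and $\pi_2=\ker\partial$. We single out a class of \emph{deep} morphisms of crossed modules (Definition \ref{defi:deep}). The model is multiplication by a large power of $p$ on an abelian normal subgroup.

\begin{Thm}\label{thm:approx}
Let $G$ be a group and let $M_2\to M_1$ and $M_1\to G$ be deep morphisms of crossed $G$-modules. Then
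\[
H^*(G;\F_p)\cong \im\bigl(H^*(X(M_1);\F_p)\to H^*(X(M_2);\F_p)\bigr).
\]
\end{Thm}

In the applications $\pi_1$ is a small quotient of $G$ and $\pi_2$ is a small module, so infinitely many groups can give the same map $X(M_2)\to X(M_1)$. The size needed is governed by the following numbers. For $d\geq 1$ we put
\[
j=j(d)=\min\{i: p^i>d\},\qquad q=q(d)=p^{j(d)}.
\]

\begin{Thm}\label{thm:lattice}
Let $P$ be a finite group, let $T$ be a $\Z_pP$-lattice of rank $d$ and let $\rho\in Z^2(P;T)$. Let $W\leq q^2T$ be a submodule of finite index, and let $\tau\in C^2(P;q^2T)$ be a cochain whose coboundary $\delta\tau$ takes values in $W$. Let $G$ be the extension of $P$ by $T/W$ with cocycle $\rho+\tau$. Then the ring $H^*(G;\F_p)$ depends only on $P$, $T$, $\rho$ and the isomorphism type of the pair formed by the module $W$ and the class $[\delta\tau]\in H^3(P;W)$.
\end{Thm}

Theorem \ref{thm:EG} is a special case. So is the following periodicity, which was expected in \cite[Section 1]{DGG}.

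\begin{Cor}\label{cor:space}
Let $R$ be a uniserial $p$-adic space group of dimension $d$, with uniserial filtration $T=T_0>T_1>\cdots$. Then
\[
H^*(R/T_i;\F_p)\cong H^*(R/T_{i+d};\F_p)\quad\text{for all } i\geq 2jd.
\]
For the pro-$p$ group of maximal class, all the finite quotients of order at least $p^{2p-1}$ have isomorphic cohomology rings.
\end{Cor}

The last assertion answers \cite[Question 6.1]{Carlson} for all large quotients. For $p=3$ its bound is exact: by computations of Eick and King \cite{EK}, reported in \cite[Section 1]{EG2}, the quotients of orders $3^4$ and $3^5$ have different rings. For $p$ odd, we show that $q^2$ cannot be replaced by $q/p$ in Theorem \ref{thm:lattice} (Proposition \ref{prop:sharp}). Thus the logarithmic threshold $2j$ is optimal up to a factor of two.

The method does not need abelian subgroups.

\begin{Thm}\label{thm:congruence}
Let $\Gamma$ be a profinite group with an open normal uniform pro-$p$ subgroup $U$ of dimension $d\geq 1$. Then the rings $H^*(\Gamma/U^{p^n};\F_p)$ with $n\geq 3j$ are all isomorphic. In particular, $H^*(\GL_m(\Z/p^n);\F_p)$ is independent of $n$ for $n\geq 3j(m^2)+1$ if $p$ is odd, and for $n\geq 3j(m^2)+2$ if $p=2$.
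\end{Thm}

It also applies to arbitrary $p$-groups of bounded rank, where the rank is the largest number of generators needed by a subgroup. This turns the finiteness theorems of \cite{DGG} and \cite{Symonds} into a count.

\begin{Thm}\label{thm:count}
Let $\nu(p,r)$ be the number of isomorphism types of graded rings $H^*(G;\F_p)$ with $G$ a finite $p$-group of rank at most $r$. There is an absolute constant $C$ such that, for all primes $p$ and all $r\geq 2$,
\[
\tfrac{2}{27}r^3-Cr^2\leq \log_p\nu(p,r)\leq Cr^4(\log r)^4.
\]
\end{Thm}

We have not been able to close the gap between the exponents $3$ and $4$. Finally, \cite{DGG} reduces the twisted case of Carlson's conjecture to a conjecture about the cochain complexes of twisted abelian $p$-groups. We disprove that conjecture for every odd prime. We also show that twisting does preserve the cohomology ring once the twist is divisible by $q^4$ (Proposition \ref{prop:twist}).

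Weaker forms of some of these statements were known. Eick and Green \cite{EG1,EG2} proved that almost all groups in a coclass family have equivalent Quillen categories, which determines the ring up to $F$-isomorphism. Additive periodicity for quotients of space groups is due to Ellis \cite{Ellis} and, for cyclic point groups, to Garaialde Oca\~na \cite{Garaialde}. Meyer \cite{Meyer} showed that, for $p$ odd, the $E_2$-pages of certain spectral sequences for the Sylow subgroups of $\GL_2(\Z/p^n)$ do not depend on $n>1$. The idea of treating separately the exterior and the polynomial part of the cohomology of an abelian subgroup is already in \cite{DGG}. Our proof of Theorem \ref{thm:count} borrows group theory and Betti number bounds from \cite{Symonds}, but not the regularity theorem on which the finiteness proof there depends. The paper is organized as follows.

\begin{enumerate}[{Section} 1:]
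\setcounter{enumi}{1}
\item We recall crossed modules and set up a long exact sequence.
\item We collect facts on powerful $p$-groups and construct functorial central extensions, which are needed only for Theorem \ref{thm:count}.
\item We prove Theorem \ref{thm:approx}.
\item We prove Theorem \ref{thm:lattice}, Corollary \ref{cor:space} and Theorem \ref{thm:congruence}, and we treat sharpness and twisted groups.
\item We prove Theorem \ref{thm:count}.
\item We deduce Theorem \ref{thm:EG}.
\end{enumerate}

\section{Preliminaries: Crossed modules}

From now on $k=\F_p$, and homology and cohomology have coefficients in $k$ unless others are shown. Group cochains are normalized. For a group $K$ we write $K^{\times n}$ for the direct power, $K^n$ for the subgroup generated by $n$-th powers, $\Phi(K)$ for the Frattini subgroup and $d(K)$ for the minimal number of generators.

\subsection{Classifying spaces}\label{subsection:classifying}
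The material in this subsection is standard; see \cite{MW} and \cite{Loday}. Let $G$ be a discrete group. A \emph{crossed $G$-module} is a group $M$ with an action of $G$ and a homomorphism $\partial\colon M\to G$ such that
\[
\partial({}^gm)=g\,\partial(m)\,g^{-1}\quad\text{and}\quad {}^{\partial m}m'=mm'm^{-1}.
\]
The kernel of $\partial$ is central in $M$. Morphisms are $G$-equivariant homomorphisms over $G$, and $G$ itself is the terminal crossed $G$-module. The simplicial group $\G(M)$ is given by
\[
\G(M)_n=(M^{\times(n+1)}\rtimes G)/\{(m^{-1},\ldots,m^{-1};\partial m):m\in M\},
\]
where faces and degeneracies delete and repeat coordinates. It contains $G$ as a constant subgroup. Its classifying space $X(M)$ is the diagonal of the bisimplicial set $(s,n)\mapsto \G(M)_n^{\times s}$, and it receives a map from $BG$. The only non-trivial homotopy groups of $X(M)$ are $\pi_1=G/\partial M$ and $\pi_2=\ker\partial$.

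The construction is also functorial for morphisms that change $G$. Such a morphism is an \emph{equivalence} if it is bijective on the kernel and the cokernel of $\partial$, and then it induces a homotopy equivalence. For example, if $\Gamma\to G$ is onto, the pullback $M\times_G\Gamma$ is a crossed $\Gamma$-module and its projection to $M$ is an equivalence.

\subsection{Bar constructions}\label{subsection:bar}
For an augmented $k$-algebra $R$, let $B(R)$ be the simplicial vector space with $B(R)_n=R^{\otimes n}$. The inner faces multiply adjacent factors and the outer faces apply the augmentation. Its homology is $\Tor^R(k,k)$. A two-sided ideal $\fa$ contained in the augmentation ideal defines simplicial subspaces $\fa^{[w]}\subseteq B(R)$ by
\[
\fa^{[w]}_n=\sum_{w_1+\cdots+w_n=w}\fa^{w_1}\otimes\cdots\otimes\fa^{w_n}.
\]
The associated graded object of this filtration is $B(\gr_\fa R)$.

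Let $M$ be a crossed $G$-module. The group $\G(M)_n$ acts on $M^{\times n}$ by
\[
(y_0,\ldots,y_n;g)\cdot(m_1,\ldots,m_n)=(y_0\,{}^gm_1\,y_1^{-1},\ldots,y_{n-1}\,{}^gm_n\,y_n^{-1}).
\]
The action is transitive, and the stabilizer of $(1,\ldots,1)$ is $G$. It makes $B(kM)$ a simplicial $\G(M)$-module. If $\fa\subseteq kM$ is $G$-invariant, the formula shows that each $\fa^{[w]}$ is a submodule. We write $\bar B(M)$ for the kernel of the augmentation $B(kM)\to k$.

\subsection{A long exact sequence}\label{subsection:les}
For a simplicial module $\E$ over a simplicial group $\G$, let $H_*(\G;\E)$ be the homology of the total complex of
\[
(s,n)\mapsto k[\G_n]^{\otimes s}\otimes \E_n,
\]
with the bar differential in the direction $s$. If $\E$ is acyclic, then so is each $k[\G]^{\otimes s}\otimes\E$ by the K\"unneth theorem, and hence $H_*(\G;\E)=0$.

We have $H_*(\G(M);k)=H_*(X(M))$. Shapiro's lemma, applied for each $n$, gives $H_*(\G(M);B(kM))=H_*(G)$. Writing $\bar H_*(M)=H_*(\G(M);\bar B(M))$, we obtain an exact sequence
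\begin{equation}\label{equ:les}
\cdots\to \bar H_i(M)\to H_i(G)\to H_i(X(M))\to \bar H_{i-1}(M)\to\cdots
\end{equation}
which is natural in $M$. Its middle map is induced by $BG\to X(M)$.

\section{Preliminaries: Powerful $p$-groups}

\subsection{The type of a powerful group}\label{subsection:type}
Put $\bp=p$ for $p$ odd and $\bp=4$ for $p=2$. A finite $p$-group $K$ is \emph{powerful} if $[K,K]\leq K^{\bp}$. Let $K$ be powerful and let $d=d(K)$. We use the following facts from \cite[Chapters 2, 11 and 12]{DDMS}. Every subgroup of $K$ can be generated by $d$ elements. The subgroup $K^{p^i}$ is powerful, consists of $p^i$-th powers, and has Frattini subgroup $K^{p^{i+1}}$. Taking $p$-th powers makes
\[
L(K)=\bigoplus_{i\geq 0}K^{p^i}/K^{p^{i+1}}
\]
a graded module over a polynomial ring $k[\pi]$, generated in degree $0$. Hence $L(K)\cong\bigoplus_{l=1}^d k[\pi]\xi_l$, where $\xi_l$ has degree $0$ and annihilator $(\pi^{n_l})$. We call $(n_1,\ldots,n_d)$ the \emph{type} of $K$. The type of $K^{p^a}$ consists of the positive numbers among the $n_l-a$.

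The restricted Lie algebra of the dimension series of $K$ is abelian, and up to regrading it is $L(K)$. Let $I$ be the augmentation ideal of $kK$. The theorem of Jennings and Quillen \cite{Quillen68} gives
\begin{equation}\label{equ:gr}
\gr_I kK=k[X_1,\ldots,X_d]/(X_1^{p^{n_1}},\ldots,X_d^{p^{n_d}}),\qquad \deg X_l=1.
\end{equation}
If $x\in K^{p^i}$ represents $\pi^i\xi_l\neq 0$, then $x-1$ has leading term $X_l^{p^i}$. For a subgroup $Z$, let $\gr Z\subseteq L(K)$ be the sum of the images of the groups $Z\cap K^{p^i}$.

\begin{Lem}\label{lemma:bottom}
Let $Z\leq K$ be isomorphic to $(\Z/p^e)^d$, where $d=d(K)$. Then $n_l\geq e$ for all $l$, and $\gr Z=\ker\pi^e$. In particular, if $e=1$, then $Z\cap K^{p^a}$ has rank $d(K^{p^a})$; if moreover $Z$ is normal, then $K/Z$ has type $(n_l-1)$, with zeros omitted.
\end{Lem}
\begin{proof}
The group $\gr Z$ has order $p^{ed}$ and lies in $\ker\pi^e$, which has order $\prod_l p^{\min(n_l,e)}$. This gives the first assertion. The others follow, as $L(K/Z)=L(K)/\gr Z$.
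\end{proof}

\subsection{Cohomology of powerful groups}
The next lemma is a version of results of Weigel \cite{Weigel} and of Minh and Symonds \cite{MS}. We prove the form that we need.

\begin{Lem}\label{lemma:weigel}
Let $K$ be powerful of type $(n_1,\ldots,n_d)$, with all $n_l\geq 2$. Then $\dim H^2(K)\leq\binom d2+d$. If $K$ has a central extension $\tilde K$ by $(\Z/p)^d$ which is powerful with $d(\tilde K)=d$, then $H^3(K)=H^1(K)\cdot H^2(K)$.
\end{Lem}
\begin{proof}
By \eqref{equ:gr}, the $I$-adic filtration of the bar construction gives a spectral sequence of algebras
\[
\Ext_{\gr kK}(k,k)=\Lambda(x_1,\ldots,x_d)\otimes k[y_1,\ldots,y_d]\Longrightarrow H^*(K),
\]
with $|x_l|=1$ and $|y_l|=2$. This proves the bound. Since $\dim H^1(K)=d$, the $x_l$ are permanent cycles. So nothing of degree $2$ is a boundary, and the products $x_lx_m$ with $l<m$ are independent in $H^2(K)$. The same holds for $\tilde K$. By the five-term sequence, inflation $H^2(K)\to H^2(\tilde K)$ has a kernel of dimension $d$, and this kernel meets the span of those products trivially. Hence $\dim H^2(K)=\binom d2+d$. So the $y_l$ are permanent cycles too, the spectral sequence collapses, and the claim follows.
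\end{proof}

\subsection{Functorial central extensions}
We call a powerful group $K$ \emph{good} if it has a central subgroup isomorphic to $(\Z/p)^{d(K)}$. The first paragraph of the next proof adapts an argument from \cite[Theorem 4.1]{Symonds}.

\begin{Lem}\label{lemma:extension}
Let $K$ be a crossed $G$-module which is a good group of type $(n_1,\ldots,n_d)$, with all $n_l\geq 3$. Then there is a crossed $G$-module $DK$ which is good of type $(n_l-2)$, and a morphism $DK\to K$ with image $K^{p^3}$ and kernel isomorphic to $(\Z/p)^d$.
\end{Lem}
\begin{proof}
Let $Z\cong(\Z/p)^d$ be central in $K$ and put $N=K^p$. By Lemma \ref{lemma:bottom}, $Z\leq N^p$ and $K/Z$ has type $(n_l-1)$. By Lemma \ref{lemma:weigel}, $H^3(K/Z)=H^1(K/Z)\cdot H^2(K/Z)$, so this group restricts to zero on $\Phi(K/Z)=N/Z$. In particular, the Bockstein of the class of the extension $Z\to K\to K/Z$ vanishes on $N/Z$. Hence there is a central extension $\tilde N$ of $N/Z$ by $\tilde Z=(\Z/p^2)^d$ with $\tilde N/\tilde Z^p=N$ and $\tilde Z/\tilde Z^p=Z$. Every element of $\tilde Z$ is a $p$-th power in $\tilde N$ modulo $\tilde Z^p$, so $\tilde Z^p\leq\tilde N^{p^2}$. Therefore $\tilde N$ is powerful with $d$ generators. By Lemma \ref{lemma:bottom} it has type $(n_l)$.

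The group $\tilde N$ involves choices, but $\tilde N^{p^2}$ does not, as we now show. Write $N=F/\Rr$ with $F$ free pro-$p$ of rank $d$, and let $N^*=F/\Rr^p[\Rr,F]$. The kernel of $N^*\to N$ is dual to $H^2(N)$. There is a surjection $N^*\to\tilde N$ over $N$, and by Lemma \ref{lemma:weigel} its kernel $V$ has order at most $p^{\binom d2}$. The group $N^*$ also maps onto $\bar F=F/\Phi(F)^p[\Phi(F),F]$. The quotient of $\bar F$ by the image of $V$ is a quotient of $\tilde N$, so it is powerful. As the derived subgroup of $\bar F/\bar F^{\bp}$ has order $p^{\binom d2}$, it follows that $V$ embeds in $\bar F$. But $\Phi(\Phi(\bar F))=1$. So the group
\[
DK=\Phi(\Phi(N^*))
\]
meets $V$ trivially and maps isomorphically onto $\tilde N^{p^2}$. Thus $DK$ is good of type $(n_l-2)$, and $DK\to K$ has kernel $\tilde Z^p$ and image $N^{p^2}=K^{p^3}$.

Every automorphism of $N$ lifts to $N^*$. Two lifts differ by a homomorphism from $N^*$ to an elementary abelian central subgroup, so they agree on $\Phi(N^*)$. Hence $G$ acts on $DK$, and $DK\to K$ is equivariant. Let $\partial$ be the composite $DK\to K\to G$. For $x\in DK$, the element $\partial x$ acts on $N$ as conjugation by the image of $x$, and conjugation by $x$ is a lift of this automorphism. So $DK$ is a crossed $G$-module.
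\end{proof}

\section{The approximation theorem}

\begin{Defi}\label{defi:deep}
A morphism $M'\to M$ of crossed $G$-modules is \emph{deep} if there are a power $q$ of $p$ and a factorization $M'\to K\to M$ in crossed $G$-modules such that:
\begin{enumerate}
\item $K$ is a finite powerful $p$-group with $d=d(K)<q$;
\item the image of $M'$ lies in $K^q$;
\item the kernel of $K\to M$ contains a $G$-invariant subgroup $Z\cong(\Z/q)^d$.
\end{enumerate}
\end{Defi}

We shall factor $\bar B(M')\to\bar B(M)$ through an acyclic module. This is why no restriction on the cohomological degree appears in our results.

\subsection{Two acyclicity lemmas}

\begin{Lem}\label{lemma:polynomial}
Let $S=k[X_1,\ldots,X_d]$ and $\fb=(Y_1,\ldots,Y_d)$, where $Y_l=X_l^{s_l}$ and $s_l\geq 1$. If $q>d$, then $\fb^{[q]}\subseteq B(S)$ is acyclic.
\end{Lem}
\begin{proof}
We have $\gr_\fb S=S/\fb\otimes k[Y_1,\ldots,Y_d]$. So $\fb^{[w]}/\fb^{[w+1]}$ is the tensor product of $B(S/\fb)$ with the part of $B(k[Y_1,\ldots,Y_d])$ of degree $w$ in the $Y_l$. Now $\Tor^{k[Y_1,\ldots,Y_d]}(k,k)$ is an exterior algebra on $d$ generators of degree one in the $Y_l$. Hence $\fb^{[w]}/\fb^{[w+1]}$ is acyclic for $w>d$. All these objects are graded by degree in the $X_l$, and the filtration is finite in each degree. The lemma follows.
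\end{proof}

\begin{Lem}\label{lemma:acyclic}
Let $K$ be a powerful $p$-group with $d=d(K)$, let $q>d$ be a power of $p$, and let $Z\cong(\Z/q)^d$ be a central subgroup. Let $I$ be the augmentation ideal of $kK$ and let $J$ be the kernel of $kK\to k[K/Z]$. Then $I^{[q]}/J^{[q]}$ is acyclic.
\end{Lem}
\begin{proof}
Let $R=\gr_IkK$, presented as in \eqref{equ:gr}, and let $\fm$ be its augmentation ideal. By Lemma \ref{lemma:bottom}, each $p^{n_l}\geq q$, and there is $z_l\in Z$ such that $z_l-1$ has leading term $Y_l=X_l^{p^{n_l}/q}$. Put $\fb=(Y_1,\ldots,Y_d)\subseteq R$.

Filter $B(kK)$ by the $I^{[w]}$. The associated graded object is $B(R)$, and $\gr I^{[q]}=\fm^{[q]}$. The choice of the $z_l$ shows that $\gr J^{[q]}\supseteq\fb^{[q]}$. Now $kK$ is free of rank $|K:Z|$ over $kZ$, and $R$ is free of the same rank over its subalgebra $k[Y_1,\ldots,Y_d]/(Y_1^q,\ldots,Y_d^q)\cong kZ$. Hence $\dim J^w=\dim\fb^w$ for every $w$. So $\dim J^{[q]}_n=\dim\fb^{[q]}_n$ for every $n$, and $\gr J^{[q]}=\fb^{[q]}$. As the filtration is finite in each simplicial degree, it suffices to prove that $\fm^{[q]}/\fb^{[q]}$ is acyclic.

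The kernel of $S=k[X_1,\ldots,X_d]\to R$ is generated by the $Y_l^q$, so it lies in the $q$-th power of the ideal $(Y_1,\ldots,Y_d)$. Therefore $\fm^{[q]}/\fb^{[q]}$ does not change if we compute it in $B(S)$ instead of $B(R)$. There both $\fm^{[q]}$ and $\fb^{[q]}$ are acyclic, by Lemma \ref{lemma:polynomial}.
\end{proof}

\subsection{Deep morphisms}

\begin{Prop}\label{prop:deep}
Let $M'\to M$ be deep. Then $H^*(X(M'))\to H^*(G)$ is onto, and the maps
\[
H^*(X(M))\to H^*(X(M'))\quad\text{and}\quad H^*(X(M))\to H^*(G)
\]
have the same kernel.
\end{Prop}
\begin{proof}
Let $K$, $Z$ and $q$ be as in Definition \ref{defi:deep}. The subgroup $Z$ lies in $\ker\partial$, so it is central. The ideals $I$ and $J$ of Lemma \ref{lemma:acyclic} are $G$-invariant, so $I^{[q]}/J^{[q]}$ is an acyclic $\G(K)$-module.

The space $\bar B(M')_n$ is spanned by the elements $m_1\otimes\cdots\otimes m_n-1\otimes\cdots\otimes1$. As $K^q\subseteq 1+I^q$, these map into $I^{[q]}$. On the other hand $J$ maps to zero in $kM$, so $J^{[q]}$ maps to zero in $\bar B(M)$. Thus $\bar H_*(M')\to\bar H_*(M)$ factors through $H_*(\G(K);I^{[q]}/J^{[q]})$, which vanishes by Subsection \ref{subsection:les}.

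Compare the sequences \eqref{equ:les} for $M'$ and $M$. The map $\bar H_*(M')\to H_*(G)$ factors through $\bar H_*(M)$, so it is zero and $H_*(G)\to H_*(X(M'))$ is injective. The composite $H_*(X(M'))\to H_*(X(M))\to\bar H_{*-1}(M)$ is zero as well, so $H_*(X(M'))$ and $H_*(G)$ have the same image in $H_*(X(M))$. The proposition is the dual of these two statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Applied to $M_1\to G$, Proposition \ref{prop:deep} shows that $H^*(G)$ is a quotient of $H^*(X(M_1))$. Applied to $M_2\to M_1$, it identifies the kernel with that of $H^*(X(M_1))\to H^*(X(M_2))$. Both maps come from maps of spaces, so the resulting isomorphism preserves products and Steenrod operations.
\end{proof}

\section{Cohomology of quotients of $p$-adic groups and of twisted groups}

Throughout this section $j=j(d)$ and $q=p^j$, as in the Introduction.

\subsection{Extensions by quotients of a lattice}

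\begin{proof}[Proof of Theorem \ref{thm:lattice}]
If $a$ and $b$ are powers of $p$ with $a\leq b$, then $aT/bW$ is a crossed $G$-module: $G$ acts through $P$, and $\partial$ is the natural map to $T/W\leq G$. For $e\in\{q,q^2\}$ put $M_e=eT/eW$. The factorizations
\[
M_q\to T/qW\to G\qquad\text{and}\qquad M_{q^2}\to qT/q^2W\to M_q
\]
show that $M_q\to G$ and $M_{q^2}\to M_q$ are deep, with $Z=W/qW$ and $Z=qW/q^2W$ respectively. By Theorem \ref{thm:approx}, it suffices to describe $M_{q^2}\to M_q$, up to equivalence, in terms of the data in the statement. Adding a cochain with values in $W$ to $\tau$ does not change $G$. So we may use the cocycle $\delta\tau$, and not only its class, in the description.

Let $F$ be the free group on symbols $[g]$ for $1\neq g\in P$, put $[1]=1$, and let $\Rr$ be the kernel of $F\to P$. The group $\Rr$ is free on the elements $r_{g,h}=[g][h][gh]^{-1}$ with $g,h\neq1$. Hence a $2$-cochain $c$ may be viewed as the homomorphism on $\Rr$ with $c(r_{g,h})=c(g,h)$. From $[g]r_{h,l}[g]^{-1}=r_{g,h}r_{gh,l}r_{g,hl}^{-1}$ we get
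\begin{equation}\label{equ:defect}
g\,c(r_{h,l})-c([g]r_{h,l}[g]^{-1})=\delta c(g,h,l).
\end{equation}
In particular $\rho$ is $F$-equivariant.

Put $\Gamma=T\rtimes F$. There is a surjection $\Gamma\to G$ which is the projection on $T$ and sends $[g]$ to the standard lift of $g$. It sends $r\in\Rr$ to $\rho(r)+\tau(r)+W$. The pullback of $M_e$ to $\Gamma$ is therefore
\[
\{(u,t,r)\in M_e\times T\times\Rr: u\equiv t+\rho(r)+\tau(r)\bmod W\}.
\]
Set $w=t+\rho(r)$ and $v=u-w-\tau(r)$. Since $W$ and the values of $\tau$ lie in $eT$, the coordinates $(w,r,v)$ identify the pullback with the direct product
\[
eT\times\Rr\times W/eW.
\]
In these coordinates $\partial(w,r,v)=(w-\rho(r),r)$, the group $T$ acts trivially, and
\[
[g]\cdot(w,r,v)=\bigl(gw,\ [g]r[g]^{-1},\ gv+g\tau(r)-\tau([g]r[g]^{-1})\bigr).
\]
By \eqref{equ:defect}, the homomorphism $r\mapsto g\tau(r)-\tau([g]r[g]^{-1})$ takes values in $W$ and is determined by $\delta\tau$. The morphism from $e=q^2$ to $e=q$ is inclusion on $w$, the identity on $r$ and reduction on $v$. This description involves only $P$, $T$, $\rho$, the abstract module $W$ and the cocycle $\delta\tau$.
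\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
Let $P=R/T$, let $\rho$ define $R$, and take $\tau=0$. We have $T_{i+d}=pT_i\cong T_i$ and $T_{2jd}=q^2T$, so Theorem \ref{thm:lattice} gives the first claim. The pro-$p$ group of maximal class is $\Z_p[\zeta]\rtimes C_p$, where $\zeta$ is a primitive $p$-th root of unity. Here $d=p-1$ and $q=p$. All the lattices $T_i=(\zeta-1)^i\Z_p[\zeta]$ are isomorphic, and $|R/p^2T|=p^{2p-1}$.
\end{proof}

\subsection{Sharpness}\label{subsection:sharp}
Let $E$ be elementary abelian of rank $s$, let $I_E$ be the augmentation ideal of $\Z E$, and put $B_n=I_E/p^nI_E$. The exact sequence $0\to B_n\to(\Z/p^n)E\to\Z/p^n\to0$ gives
\begin{equation}\label{equ:H1}
H^1(E;B_n)\cong\Z/p^{\min(n,s)}.
\end{equation}
The lattice $I_E$ has rank $d=p^s-1$, so $j=s$. By Theorem \ref{thm:lattice}, the groups $B_n\rtimes E$ with $n\geq 2s$ have isomorphic cohomology rings.

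\begin{Prop}\label{prop:sharp}
Let $p$ be odd and $s\geq2$. Then $H^*(B_n\rtimes E)$ has exactly $p^{\min(n,s)}$ minimal primes of dimension $s+1$. In particular, the rings for $n=1,\ldots,s$ are pairwise non-isomorphic.
\end{Prop}
\begin{proof}
By Quillen's theorem \cite{Quillen71}, we must count the conjugacy classes of maximal elementary abelian subgroups of rank $s+1$. The $p$-torsion $B_n[p]$ is isomorphic to the augmentation ideal of $kE$. A maximal elementary abelian subgroup with image $V\leq E$ meets $B_n$ in $B_n[p]^V$. Its rank is $p^s-1$ if $V=1$, and $s-c+p^c$ if $V\neq1$ has index $p^c$. This equals $s+1$ only for $V=E$. So the subgroups to be counted are the products of $C=B_n[p]^E$ with a complement to $B_n$. Their conjugacy classes correspond to the cokernel of $H^1(E;C)\to H^1(E;B_n)$.

This map is zero. Indeed, as $H^1(E;kE)=0$, a cocycle with values in $C$ has the form $g\mapsto(g-1)p^{n-1}b$, where $b\in kE$ and each $(g-1)b$ is $E$-invariant. Then $b$ is killed by the square of the augmentation ideal, so it is not a unit. Hence $p^{n-1}b\in B_n$ and the cocycle is a coboundary. Now apply \eqref{equ:H1}.
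\end{proof}

\subsection{Congruence quotients}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Write $U_a=U^{p^a}$ and let $L$ be the Lie lattice of $U$, with the adjoint action of $\Gamma$. We use the following facts from \cite[Chapters 4 and 9]{DDMS}. Each $U_a$ is uniform of dimension $d$, we have $[U_a,U_b]\leq U_{a+b}$, and $U_a$ acts trivially on $L/p^aL$. For $b\leq n$, the map $v\mapsto\exp(p^nv)$ is an isomorphism of $\Gamma$-modules $L/p^bL\to U_n/U_{n+b}$.

Let $n\geq3j$ and $G=\Gamma/U_n$. For $b\leq a\leq n$, conjugation makes $M(a,b)=U_a/U_{n+b}$ a crossed $G$-module. The factorizations
\[
M(2j,j)\to M(j,j)\to G\quad\text{and}\quad M(3j,2j)\to M(2j,2j)\to M(2j,j)
\]
show that the two composites are deep, with $Z=U_n/U_{n+j}$ and $Z=U_{n+j}/U_{n+2j}$ respectively. So $H^*(G)$ is determined by $M(3j,2j)\to M(2j,j)$.

Regard $\Gamma$ as a discrete group. Then $U_a\times L/p^bL$ is a crossed $\Gamma$-module, with $\partial(u,v)=u$. Since $U_n/U_{n+b}$ is central in $M(a,b)$, the map
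\[
U_a\times L/p^bL\to M(a,b),\qquad (u,v)\mapsto u\exp(p^nv),
\]
is a morphism of crossed modules over $\Gamma\to G$. It is an equivalence, because both sides have cokernel $\Gamma/U_a$ and kernel $L/p^bL$. These equivalences are compatible with the passage from $(3j,2j)$ to $(2j,j)$, and their sources do not involve $n$. This proves the first claim. For the second, take $\Gamma=\GL_m(\Z_p)$ and $U=1+\bp M_m(\Z_p)$.
\end{proof}

\subsection{Twisted abelian $p$-groups}
Let $p$ be odd and let a finite group $P$ act on a finite abelian $p$-group $A$. By a \emph{twist} we mean a $P$-homomorphism $\lambda\colon\Lambda^2A\to A$ with $\lambda(\im\lambda,A)=0$. As in \cite{DGG}, let $A_\lambda$ be the set $A$ with the product $a+b+\frac12\lambda(a,b)$. Powers in $A_\lambda$ are multiples in $A$, and conjugation by $a$ is the map $b\mapsto b+\lambda(a,b)$.

Conjecture 6.1 of \cite{DGG} makes the following assumptions: $P$ is a $p$-group, its action lifts to integral matrices, and $A_\lambda$ is powerful, is $p$-central, and is the quotient of a $p$-central group $H$ by $\Omega_1(H)$. Here \emph{$p$-central} means that the elements of order $p$ are central. The conjecture asserts that the cochain complexes of $A$ and $A_\lambda$ are then joined by a zig-zag of $P$-equivariant quasi-isomorphisms. By \cite[Lemma 2.1]{DGG}, this would make $H^*(A\rtimes P)$ and $H^*(A_\lambda\rtimes P)$ isomorphic as graded vector spaces.

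\begin{Prop}\label{prop:twist}
Let $p$ be odd and let $d$ denote the rank of $A$.
\begin{enumerate}
\item Suppose that all cyclic factors of $A$ have order at least $q$, and that $\lambda=q^4\mu$ for a twist $\mu$. Then $H^*(A_\lambda\rtimes P)\cong H^*(A\rtimes P)$.
\item For each $s\geq2$ there are $A$, $P$ and a twist $\mu$, with $q=p^{s+1}$, such that $\lambda=p^{s-1}\mu$ satisfies the assumptions of the conjecture and
\[
\dim H^t(A_\lambda\rtimes P)<\dim H^t(A\rtimes P)\quad\text{for some }t.
\]
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $G=A_\lambda\rtimes P$. For $0\leq i\leq4$ let $M_i=A_{q^i\lambda}$. This is a crossed $G$-module, where $\partial u=q^iu$, the group $P$ acts as on $A$, and $b\in A_\lambda$ acts by $u\mapsto u+\lambda(b,u)$. Multiplication by $q$ is a morphism $M_{i+1}\to M_i$ with image $M_i^q$ and kernel $A[q]\cong(\Z/q)^d$. The groups $M_i$ are powerful, so $M_4\to M_2$ and $M_2\to G$ are deep.

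Let $\hat A$ be the set $A\times\Lambda^2A$ with product $(a+a',\omega+\omega'+\frac12a\wedge a')$. The map $(a,\omega)\mapsto a+\lambda(\omega)$ induces a surjection $\hat A\rtimes P\to G$. The pullback of $M_i$ along it is
\[
\{(u,a,\omega): q^iu=a+\lambda(\omega)\}.
\]
Put $\mu_i=q^{4-i}\mu$. In the pullback $a\equiv q^iu$ modulo $\im\mu$, and so
\[
\mu_i(a,a')=q^i\lambda(u,u')\quad\text{and}\quad\mu_i(b,a)=\lambda(b,u)\ \text{ for all }b\in A.
\]
The first identity shows that $(u,a,\omega)\mapsto(u-\mu_i(\omega),a,\omega)$ is a group isomorphism onto the corresponding pullback for the zero twist. The second shows that it is $\hat A$-equivariant, and it is clearly $P$-equivariant. These isomorphisms commute with the maps $M_{i+1}\to M_i$, because $q\mu_{i+1}=\mu_i$. Now apply Theorem \ref{thm:approx}.

(2) Take $P=E$ and $B=B_n$ as in Subsection \ref{subsection:sharp}, with any $n\geq s$. Let $C=\Z/p^n$ with trivial action, let $A=B\oplus B\oplus C$, and define
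\[
\mu\bigl((b_1,b_2,c),(b_1',b_2',c')\bigr)=(0,\,cb_1'-c'b_1,\,0).
\]
Here $d=2p^s-1$, so $q=p^{s+1}$. The action lifts to $I_E\oplus I_E\oplus\Z$. As $p$ divides $\lambda$, the group $A_\lambda$ is powerful and $p$-central, and the same construction with $n+1$ in place of $n$ provides $H$.

Put $\Pi=(B\oplus B)\rtimes E$. Then $A\rtimes E=\Pi\times C$ and $A_\lambda\rtimes E=\Pi\rtimes C$, where a generator of $C$ acts by the automorphism $\theta$ which fixes $E$ and sends $(b_1,b_2)$ to $(b_1,b_2+p^{s-1}b_1)$. Let $z$ be a cocycle generating $H^1(E;B)\cong\Z/p^s$. Then $\theta$ carries the section $E\to\Pi$ given by $(z,0)$ to the section given by $(z,p^{s-1}z)$. These cocycles are not cohomologous and $E$ is abelian, so the sections are not conjugate in $\Pi$. Non-conjugate homomorphisms from an elementary abelian $p$-group to a finite group induce different maps in mod $p$ cohomology \cite{Lannes}. Hence $\theta$ acts non-trivially on some $H^t(\Pi)$. Since $C$ is cyclic, $H^i(C;V)$ is a subquotient of $V$ for every module $V$. The Lyndon--Hochschild--Serre spectral sequence now gives
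\[
\dim H^t(\Pi\rtimes C)\leq\dim H^t(\Pi)^C+\sum_{i<t}\dim H^i(\Pi)<\dim H^t(\Pi\times C).\qedhere
\]
\end{proof}

\section{Counting theorems}

We quote two results of Symonds about a finite $p$-group $G$ of rank at most $r$.
\begin{enumerate}[(a)]
\item $G$ has a good characteristic subgroup $N$ of index at most $p^{r(\lceil\log_2r\rceil+3)}$.
\item $\dim H^i(G)\leq h_i:=\binom{r(\lceil\log_2r\rceil+4)+i-1}{i}$.
\end{enumerate}
Statement (b) is \cite[Theorem 1.2]{Symonds}. For (a), \cite[Theorems 4.1 and 3.4]{Symonds} provide a powerful $p$-central characteristic subgroup $N$ of that index whose cohomology has Krull dimension $d(N)$. By \cite{Quillen71}, the central subgroup $\Omega_1(N)$ then has rank $d(N)$.

In this section $r\geq2$, $j=j(r)$ and $q=p^j$. All implied constants are absolute.

\subsection{Small models for groups of bounded rank}

\begin{Prop}\label{prop:models}
Let $G$ be a finite $p$-group of rank at most $r$. Then there are deep morphisms $M_2\to M_1\to G$ such that, for $i=1,2$, the groups $\pi_1X(M_i)$ and $\pi_2X(M_i)$ are $p$-groups of order at most $p^n$ and $p^b$ respectively, where
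\[
n=r(\lceil\log_2r\rceil+3+5jr+7j)\qquad\text{and}\qquad b=2jr.
\]
\end{Prop}
\begin{proof}
Take $N$ as in (a). Its type has at most $r$ entries, so one of the intervals $(a,a+5j]$ with $a=0,5j,\ldots,5jr$ contains none of them. For this $a$ put $K_0=N^{p^a}$ and $d=d(K_0)\leq r<q$. The group $K_0$ is normal in $G$, it is good by Lemma \ref{lemma:bottom}, and all entries of its type exceed $5j$. If $K_0=1$, take $M_1=M_2=1$. Otherwise Lemma \ref{lemma:extension} defines crossed $G$-modules $K_{t+1}=DK_t$ for $0\leq t<2j$.

Let $t\in\{0,j\}$. The entries of the type of $K_t$ exceed $3j$. So the image $K_t^{p^{3j}}$ of $K_{t+j}\to K_t$ has index $p^{3jd}$, while $|K_{t+j}|=p^{-2jd}|K_t|$. Hence the kernel has order $q^d$. It is central, it can be generated by $d$ elements, and it has exponent at most $q$, being built from $j$ elementary abelian layers. Therefore it is isomorphic to $(\Z/q)^d$.

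Put $M_1=K_j^q$ and $M_2=K_{2j}^q$. The factorizations $M_1\to K_j\to G$ and $M_2\to K_{2j}\to M_1$ show that both composites are deep. The images of $M_1$ and $M_2$ in $G$ are $N^{p^{a+4j}}$ and $N^{p^{a+7j}}$, and the kernels of $\partial$ have order at most $q^{2d}$.
\end{proof}

\subsection{The number of cohomology rings}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For the upper bound, Theorem \ref{thm:approx} reduces us to counting the maps $X(M_2)\to X(M_1)$ of Proposition \ref{prop:models} up to homotopy equivalence. We have
\[
n=O(r^2\log r),\qquad b=O(r\log r),\qquad h_i=O((r\log r)^i)\ \text{ for } i=2,3.
\]
Each of the two spaces is determined by the group $Q=\pi_1$, the $Q$-module $A=\pi_2$ and a class in $H^3(Q;A)$ \cite{MW}. Here $Q$ is a quotient of $G$, so it has rank at most $r$.

The group $Q$ is built by at most $n$ successive central extensions by $C_p$, through groups of rank at most $r$. By (b) there are at most $(n+1)p^{nh_2}$ choices for it. There are at most $2^{b+1}$ choices for the abelian group $A$, and at most $p^{rb^2}$ for the action. Applying (b) to the composition factors of $A$ gives $|H^i(Q;A)|\leq p^{bh_i}$. So there are $p^{O(r^4(\log r)^4)}$ choices for each space.

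Now fix two such spaces $X'$ and $X$, with homotopy groups $Q',A'$ and $Q,A$. There are at most $p^{rn}$ homomorphisms $Q'\to Q$. By obstruction theory, each is induced by at most
\[
|H^2(X';A)|\leq|H^2(Q';A)|\cdot|\Hom(A',A)|\leq p^{bh_2+b^2}
\]
homotopy classes of maps. This proves the upper bound.

For the lower bound we use the groups counted by Higman \cite{Higman}. We may assume that $r$ is large. Let $m=\lfloor2r/3\rfloor$, $s=r-m$ and $V=(\Z/p)^m$. The products of degree one classes span a subspace of $H^2(V)$ of dimension at least $\binom m2$. It has at least $p^{s(\binom m2-s)}$ subspaces $S$ of dimension $s$. Each $S$ defines a central extension $G_S$ of $V$, of order $p^r$, such that $H^1(G_S)=H^1(V)$ and $S$ is the kernel of $H^2(V)\to H^2(G_S)$. So the graded ring $H^*(G_S)$ determines $S$ up to the action of $\GL(V)$. Hence
\[
\log_p\nu(p,r)\geq s\Bigl(\binom m2-s\Bigr)-m^2=\tfrac2{27}r^3-O(r^2).\qedhere
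\]
\end{proof}

\section{The conjecture of Eick and Green}\label{section:EG}

We recall the definition of a coclass family from \cite[Section 5.1]{EG1}; see also \cite[Section 3]{EG2}. Let $S$ be an infinite pro-$p$ group of finite coclass. Let $T\cong\Z_p^d$ be a sufficiently deep term of its lower central series, so that $|T:[T,S]|=p$. Put $P=S/T$ and $|P|=p^m$, and let $\rho\in Z^2(P;T)$ define $S$. A coclass family $(G_x)_{x\geq0}$ is specified by a class $\eta\in H^3(P;T)$. With $n=x+3m$, the group $G_x$ is the extension of $P$ by $T/p^nT$ with cocycle $\rho+\eta_x$. Here $\eta_x$ is a cocycle with values in $p^{n-m}T/p^nT$ whose class is sent to $\eta$ by the connecting homomorphism
\[
H^2(P;T/p^nT)\to H^3(P;p^nT)\cong H^3(P;T).
\]

\begin{proof}[Proof of Theorem \ref{thm:EG}]
The ring $\Z_pP$ is local and $|T:[T,S]|=p$, so $T$ is a quotient of $\Z_pP$ by Nakayama's lemma. It is a proper quotient, because the coinvariants of $\Z_pP$ are infinite. Hence $d<|P|$, that is, $j(d)\leq m$.

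Fix $x\geq0$ and put $W=p^nT$. Lift $\eta_x$ to a cochain $\tau$ with values in $p^{n-m}T$. Since $n-m\geq2m\geq2j(d)$, both $W$ and the values of $\tau$ lie in $q^2T$. The coboundary $\delta\tau$ takes values in $W$, and division by $p^n$ identifies the pair $(W,[\delta\tau])$ with $(T,\eta)$. This pair does not depend on $x$. By Theorem \ref{thm:lattice}, neither does the ring $H^*(G_x;\F_p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carlson} J.~F. Carlson, \emph{Coclass and cohomology}, J. Pure Appl. Algebra 200 (2005), 251--266.

\bibitem{DGG} A. D\'iaz Ramos, O. Garaialde Oca\~na and J. Gonz\'alez-S\'anchez, \emph{Cohomology of uniserial $p$-adic space groups}, arXiv:1603.03197.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{EG1} B. Eick and D.~J. Green, \emph{The Quillen category of finite $p$-groups and coclass theory}, arXiv:1310.0844.

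\bibitem{EG2} B. Eick and D.~J. Green, \emph{Cochain sequences and the Quillen category of a coclass family}, arXiv:1505.01701.

\bibitem{EK} B. Eick and S. King, \emph{The isomorphism problem for graded algebras and its application to mod-$p$ cohomology rings of small $p$-groups}, arXiv:1503.04666.

\bibitem{ELG} B. Eick and C.~R. Leedham-Green, \emph{On the classification of prime-power groups by coclass}, Bull. Lond. Math. Soc. 40 (2008), 274--288.

\bibitem{Ellis} G. Ellis, \emph{Cohomological periodicities of crystallographic groups}, J. Algebra 445 (2016), 537--544.

\bibitem{Garaialde} O. Garaialde Oca\~na, \emph{Cohomology of uniserial $p$-adic space groups with cyclic point group}, arXiv:1706.06753.

\bibitem{Higman} G. Higman, \emph{Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) 10 (1960), 24--30.

\bibitem{Lannes} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 135--244.

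\bibitem{Loday} J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra 24 (1982), 179--202.

\bibitem{MW} S. Mac Lane and J.~H.~C. Whitehead, \emph{On the $3$-type of a complex}, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 41--48.

\bibitem{Meyer} A. Meyer, \emph{On the modular cohomology of $\GL_2(\Z/p^n)$ and $\operatorname{SL}_2(\Z/p^n)$}, arXiv:2506.04720.

\bibitem{MS} P.~A. Minh and P. Symonds, \emph{The cohomology of pro-$p$ groups with a powerfully embedded subgroup}, J. Pure Appl. Algebra 189 (2004), 221--246.

\bibitem{Quillen68} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem{Quillen71} D. Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) 94 (1971), 549--572 and 573--602.

\bibitem{Symonds} P. Symonds, \emph{Rank, coclass and cohomology}, arXiv:1902.02888.

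\bibitem{Weigel} T. Weigel, \emph{$p$-central groups and Poincar\'e duality}, Trans. Amer. Math. Soc. 352 (2000), 4143--4154.

\end{thebibliography}

\end{document}
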